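\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\arabic{subsection}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\proj}[1]{\lvert#1\rangle\langle#1\rvert}
\newcommand{\scl}[2]{\langle#1,#2\rangle}

\title{\bf Log-convexity of the purity under photon loss\\
and concavity of beam-splitter entanglement}
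\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the conjecture of Hertz, Lupu-Gladstein, Heshami and Goldberg
that the purity of a mode of light is a log-convex function of the
transmissivity $T$ of a lossy channel. It holds on the whole interval
$[0,1]$ for pure inputs and on $[0,\frac12]$ for arbitrary inputs, strictly
unless the input is coherent. It fails near $T=1$ for some mixed inputs.
For $d$ modes we obtain the corresponding inequality with its optimal
constant $\frac{d+1}{2d}$. The proof doubles the state and compares,
pointwise in phase space, the first three levels of the oscillator that
measures the distance between the two copies. As consequences, the dark
port of a balanced beam splitter fed with two identical independent states
is never sub-Poissonian, and the R\'enyi entanglement of order $2$ produced
by mixing a state with the vacuum is concave in $T$. By a second argument,
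a trace inequality for two symmetric qubits, we prove the same concavity
for all orders $0<\alpha\leq\frac12$, as well as its counterpart for
permutation-symmetric states of qubits.
\end{abstract}

\tableofcontents

\section{Introduction}

A mode of light that meets the vacuum on a beam splitter of transmissivity
$T$ leaves it in a state $\rho_T$ which is in general mixed, even when the
input $\rho$ is pure. Depending on whether one discards or keeps the
reflected beam, this is the standard model of photon loss or the simplest
source of optical entanglement. In both readings one would like to know
how the R\'enyi entropies
\begin{equation}
S_\alpha(\rho_T)\doteq\frac1{1-\alpha}\log\Tr\rho_T^\alpha
\end{equation}
depend on $T$. Two conjectures have been made on this subject.

The older one goes back to Asb\'oth, Calsamiglia and Ritsch \cite{ACR}. It
says that, whatever the input, the balanced splitter $T=\frac12$ produces
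the most entanglement. Lupu-Gladstein, Hertz, Heshami and Goldberg
\cite{LG} proved it for several measures of entanglement. They showed that
for a pure input the von Neumann entropy of $\rho_T$ is concave in $T$, the
$G$-concurrence is log-concave, and the \emph{purity}
\begin{equation}
P(T)\doteq\Tr\rho_T^2=e^{-S_2(\rho_T)}
\end{equation}
is convex. They also found measures for which the conjecture fails.

The more recent one is due to the same authors \cite{HLG}. It says that $P$
is not only convex but \emph{log-convex},
\begin{equation}
\label{conj}
P(T)\,P''(T)\geq P'(T)^2 .
\end{equation}
At $T=0$ this becomes a statement about interference: if two identical,
independent states meet on a balanced beam splitter, the photon number in
the dark port is never sub-Poissonian. Evidence for (\ref{conj}) is
collected in \cite{HLG}, where the general case is left open.

For classical light, (\ref{conj}) expresses the positivity of a variance,
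as recalled in section \ref{secclass}. The purity is then the Laplace
transform of the squared distance between two independent points of phase
space. For nonclassical light there are no such points. The squared
distance between two copies becomes an oscillator with discrete spectrum,
and the positivity of the two-copy state no longer implies (\ref{conj}).

Our purpose is to determine when (\ref{conj}) holds, and to obtain the
analogous concavity for R\'enyi entropies of small order. The results are
the following.
\begin{itemize}
\item[-] For one mode, (\ref{conj}) holds on $(0,\frac12]$ for every input
and on $(0,1)$ for every pure input. It is strict unless the input is
coherent (theorem \ref{main}). It can fail near $T=1$ for a mixed input
(proposition \ref{sharp}).
\item[-] For $d$ modes, $PP''\geq\frac{d+1}{2d}P'^2$ on $(0,\frac12]$, and
the constant is optimal (theorem \ref{main} and proposition \ref{sharp}).
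\item[-] For a pure input of one mode and $0<\alpha\leq\frac12$, the
function $T\mapsto\Tr\rho_T^\alpha$ is concave (theorem \ref{small}). For a
pure symmetric state of qubits, the same trace is concave in the number of
qubits that are kept (corollary \ref{qubits}).
\end{itemize}
Together they show that the R\'enyi entanglement of order
$\alpha\in(0,\frac12]\cup\{2\}$, extended to mixed states by convex roof,
is concave in $T$ and maximal at $T=\frac12$ for every input
(corollary \ref{roof}).

Section \ref{secdoubling} treats classical light, lists what has to change
in general, and expresses $P,P',P''$ as three probabilities in a doubled
system. Section \ref{seclog} proves an inequality between these
probabilities and derives log-convexity from it. Section \ref{secsmall},
which is independent of the previous two up to its last corollary, deals
with the orders $\alpha\leq\frac12$.

\medskip
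\noindent{\bf Notations}: we use the Bargmann space \cite{Bargmann} of
entire functions on $\C^d$ that are square integrable for
$d\mu(z)=\pi^{-d}e^{-\abs z^2}d^{2d}z$. The annihilation operators are
$a_i=\partial/\partial z_i$, and inner products are linear in the second
argument. The coherent states are
$\ket\beta=e^{\beta\cdot z-\abs\beta^2/2}$. For $d=1$, the Fock states are
$\ket m=z^m/\sqrt{m!}$.

The beam splitter with vacuum in its second port is the isometry
\begin{equation}
\label{VT}
(V_Tf)(x,y)\doteq f\big(\sqrt T\,x+\sqrt{1-T}\,y\big),
\end{equation}
and $\rho_T$ is the partial trace of $V_T\rho V_T^*$ over $y$. A state is a
density operator. No bound on its energy is assumed unless stated.

We write $\norm X_p^p=\Tr(X^*X)^{p/2}$ for every $p>0$.

\section{Purity by doubling}
\label{secdoubling}

The purity is quadratic in the state, so it is an expectation value in the
doubled state $\rho\otimes\rho$. The material in this section is known. We
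include the short proofs, since they fix the objects used afterwards.

\subsection{Classical light}
\label{secclass}

Call $\rho$ classical if $\rho=\int\proj\beta\,d\nu(\beta)$ for a
probability measure $\nu$ on $\C^d$.

\begin{prop}
For a classical state of any number of modes, $P$ is log-convex on $[0,1]$.
\end{prop}
\begin{proof}
Loss maps $\ket\beta$ to $\ket{\sqrt T\beta}$, so that
\begin{equation}
\label{laplace}
P(T)=\iint e^{-T\abs{\beta-\beta'}^2}\,d\nu(\beta)\,d\nu(\beta').
\end{equation}
For $T>0$, $(\log P)''(T)$ is the variance of $\abs{\beta-\beta'}^2$ in the
probability measure obtained by normalizing the integrand.
\end{proof}

\subsection{Difficulties in the nonclassical case}
\label{secquest}

Three features of this argument are lost for a general state.

\emph{i. The distance is quantized:} the random variable
$\frac12\abs{\beta-\beta'}^2$ has to be replaced by the operator
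\begin{equation}
\label{N}
N\doteq\frac12\sum_{i=1}^d(a_i\otimes\I-\I\otimes a_i)^*
(a_i\otimes\I-\I\otimes a_i).
\end{equation}
It counts the photons in the dark port of a balanced splitter on which the
two copies interfere. For classical light its distribution is a mixture of
Poisson laws. This is not so in general: for two single photons, $N$ takes
the values $0$ and $2$ only.

\emph{ii. Positivity is not enough:} the distribution of $N$ in a general
state of the doubled system is arbitrary. Even among exchange-symmetric
states one may have $N=2$ with certainty, which is sub-Poissonian. As
pointed out in \cite{HLG}, a proof of (\ref{conj}) has to use the product
form of $\rho\otimes\rho$.

\emph{iii. The range and the number of modes matter:} neither plays a role
in (\ref{laplace}). We shall see in section \ref{secsharp} that both do in
general.

\subsection{The relative oscillator}

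Let $p_m(\rho)$ be the probability that $N=m$ in the state
$\rho\otimes\rho$, and set
\begin{equation}
g_\rho(s)\doteq\sum_{m\geq0}p_m(\rho)\,s^m,\qquad s\in[-1,1].
\end{equation}
In the orthonormal coordinates
\begin{equation}
\label{zu}
z\doteq\frac{z_1+z_2}{\sqrt2},\qquad u\doteq\frac{z_1-z_2}{\sqrt2}
\end{equation}
of the doubled system, $N$ is the degree in $u$. The next lemma is the
two-copy representation of the purity used in \cite{LG,HLG}.

\begin{lem}
\label{gen}
For every state $\rho$ and $T\in[0,1]$,
\begin{equation}
\label{gT}
g_{\rho_T}(s)=g_\rho(1-T+Ts),\qquad P(T)=g_\rho(1-2T).
\end{equation}
In particular $P$ is continuous on $[0,1]$ and analytic on $(0,1)$. If
$\rho$ is pure, then $P(T)=P(1-T)$.
\end{lem}
\begin{proof}
Make the change of coordinates (\ref{zu}) on the inputs, on the transmitted
variables and on the reflected variables. Then $V_T\otimes V_T$ acts as
(\ref{VT}) on $z$ and on $u$ separately. If $n$ and $n_x$ count the
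incoming and the transmitted photons, one has
$V_T^*s^{n_x}V_T=(1-T+Ts)^n$. Indeed both sides have the matrix element
$e^{(1-T+Ts)\bar\beta\cdot\beta'}$ between $e^{\beta\cdot u}$ and
$e^{\beta'\cdot u}$. This gives the first identity.

The exchange of the two copies is $u\mapsto-u$, that is $(-1)^N$. Hence
$\Tr\rho_T^2=g_{\rho_T}(-1)$, which is the second identity. If $\rho$ is
pure, then $\rho\otimes\rho$ is supported on functions that are even in
$u$, so $g_\rho$ is even.
\end{proof}

For $T\leq\frac12$, the derivatives of the purity are themselves
probabilities, for a state that has undergone less loss.

\begin{cor}
\label{three}
For $0<T\leq\frac12$,
\begin{equation}
p_0(\rho_{2T})=P(T),\qquad p_1(\rho_{2T})=-TP'(T),\qquad
p_2(\rho_{2T})=\tfrac12T^2P''(T).
\end{equation}
\end{cor}
\begin{proof}
By (\ref{gT}), $g_{\rho_{2T}}(s)=g_\rho(1-2T+2Ts)=P(T-Ts)$. Expand at
$s=0$.
\end{proof}

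\section{Log-convexity}
\label{seclog}

Corollary \ref{three} reduces (\ref{conj}) on $(0,\frac12]$ to the single
inequality $2p_0p_2\geq p_1^2$, to be proved for all states. We show that
it already holds before integration over the coordinate $z$.

\subsection{The first three levels}

Write $\rho=\sum_j\proj{f_j}$ with $\sum_j\norm{f_j}^2=1$, and gather the
$f_j$'s into one function
\begin{equation}
F:\C^d\to\ell^2,\qquad F(w)\doteq(f_j(w))_j .
\end{equation}
Since $\norm{F(w)}^2\leq e^{\abs w^2}$, it is an entire $\ell^2$-valued
function. The Husimi function of $\rho$ is
$\scl{\bar w}{\rho\,\bar w}=e^{-\abs w^2}\norm{F(w)}^2$, where $\bar w$
stands for the coherent state $\ket{\bar w}$. We denote by $F_i$ and
$F_{ij}$ the first and second complex derivatives of $F$.

\begin{lem}
\label{densities}
For $m=0,1,2$ one has $p_m(\rho)=\int\pi_m(z)\,d\mu(z)$, where
\begin{equation}
\label{pi}
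\pi_0\doteq\norm F^4,\qquad
\pi_1\doteq\frac12\sum_i\norm{F_i\otimes F-F\otimes F_i}^2,\qquad
\pi_2\doteq\frac18\sum_{i,j}\norm{Q_{ij}}^2,
\end{equation}
\begin{equation}
\label{Q}
Q_{ij}\doteq F_{ij}\otimes F+F\otimes F_{ij}-F_i\otimes F_j-F_j\otimes F_i,
\end{equation}
and all functions on the right are evaluated at $w=z/\sqrt2$.
\end{lem}
\begin{proof}
The state $\rho\otimes\rho$ is the sum of the operators
$\proj{f_j\otimes f_k}$. So $p_m(\rho)$ is the squared norm, for
$d\mu(z)\,d\mu(u)$, of the part of degree $m$ in $u$ of the function
\begin{align*}
F\Big(\frac{z+u}{\sqrt2}\Big)\otimes F\Big(\frac{z-u}{\sqrt2}\Big)
=F\otimes F&+\frac1{\sqrt2}\sum_iu_i\,(F_i\otimes F-F\otimes F_i)\\
&+\frac14\sum_{i,j}u_iu_j\,Q_{ij}+O(\abs u^3).
\end{align*}
The $u_i$'s are orthonormal. Since $Q_{ij}=Q_{ji}$, one has
$\int\norm{\sum u_iu_jQ_{ij}}^2d\mu(u)=2\sum\norm{Q_{ij}}^2$. Integrating
over $u$ gives (\ref{pi}).
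\end{proof}

The product structure demanded in point ii of section \ref{secquest} is
visible in (\ref{Q}). The terms with second derivatives both contain a
factor $F$, so they can be projected away. What is left is quadratic in the
vectors that determine $\pi_1$.

\begin{prop}
\label{turan}
For every state of $d$ modes,
\begin{equation}
\label{p012}
2\,p_0(\rho)\,p_2(\rho)\geq\frac{d+1}{2d}\;p_1(\rho)^2 .
\end{equation}
For $d=1$, equality holds if and only if $\rho$ is a coherent state.
\end{prop}
\begin{proof}
We first prove that, at every point,
\begin{equation}
\label{pointwise}
2\pi_0\pi_2\geq\frac{d+1}{2d}\,\pi_1^2 .
\end{equation}
Where $F$ vanishes, $\pi_1=0$ and there is nothing to show. Elsewhere, let
$v_i$ be the component of $F_i$ orthogonal to $F$, and let
$\Gamma_{ij}\doteq\scl{v_i}{v_j}$. Then
\begin{equation}
\label{pi1}
\pi_1=\frac12\sum_i\norm{v_i\otimes F-F\otimes v_i}^2=\norm F^2\Tr\Gamma .
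\end{equation}
The orthogonal projection of $Q_{ij}$ on $F^\perp\otimes F^\perp$ is
$-(v_i\otimes v_j+v_j\otimes v_i)$. Therefore
\begin{equation}
\label{pi2}
\pi_2\geq\frac18\sum_{i,j}\norm{v_i\otimes v_j+v_j\otimes v_i}^2
=\frac{(\Tr\Gamma)^2+\Tr\Gamma^2}4\geq\frac{d+1}{4d}\,(\Tr\Gamma)^2,
\end{equation}
because $\Gamma$ is a positive $d\times d$ matrix. Multiplying by
$2\pi_0=2\norm F^4$ gives (\ref{pointwise}). By Cauchy--Schwarz,
\begin{equation}
\label{CS}
\sqrt{\frac{d+1}{2d}}\;p_1\leq\int\sqrt{2\pi_0\pi_2}\,d\mu\leq\sqrt{2p_0p_2},
\end{equation}
which is (\ref{p012}).

Now let $d=1$. For a coherent state $p_1=p_2=0$, so equality holds.
Conversely, assume equality. Since $p_0>0$ and the $\pi_m$'s are
continuous, (\ref{CS}) shows that (\ref{pointwise}) is an equality
everywhere and that $\pi_2$ is a constant multiple of $\pi_0$. Hence
$\pi_1=c\,\pi_0$ for a constant $c\geq0$.

Consider the real function $U\doteq\log\norm F^2$ on the set $\{F\neq0\}$,
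which is connected because its complement is discrete. By (\ref{pi1}),
\begin{equation}
\partial\bar\partial U=\frac{\norm{v_1}^2}{\norm F^2}=\frac{\pi_1}{\pi_0}=c .
\end{equation}
Equality in (\ref{pi2}) forces $Q_{11}\in F^\perp\otimes F^\perp$, so that
\begin{equation}
0=\scl{F\otimes F}{Q_{11}}
=2\big(\norm F^2\scl F{F''}-\scl F{F'}^2\big)=2\norm F^4\,\partial^2U .
\end{equation}
Thus $U(w)=c\abs w^2+\operatorname{Re}(bw)+b'$ for some constants $b,b'$.
The Husimi function is an isotropic Gaussian, and $c<1$ since it is
integrable. A state is determined by its Husimi function, so $\rho$ is a
displaced thermal state with $\bar n=c/(1-c)$ thermal photons.

The dark port of two such states is thermal, with
$p_m=\bar n^m/(1+\bar n)^{m+1}$. This gives $p_0p_2=p_1^2$, which is
compatible with $2p_0p_2=p_1^2$ only if $\bar n=0$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{thm}
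\label{main}
For every state $\rho$ of $d$ modes,
\begin{equation}
\label{PPd}
P(T)\,P''(T)\geq\frac{d+1}{2d}\,P'(T)^2,\qquad 0<T\leq\tfrac12 .
\end{equation}
In particular, for one mode $\log P$ is convex on $[0,\frac12]$, and on
$[0,1]$ if $\rho$ is pure. Unless $\rho$ is coherent, $(\log P)''$ is
strictly positive on $(0,\frac12]$, and on $(0,1)$ if $\rho$ is pure.
\end{thm}
\begin{proof}
Apply proposition \ref{turan} to $\rho_{2T}$ and use corollary
\ref{three}. After division by $T^2$ this is (\ref{PPd}). For $d=1$ the
constant is $1$ and $P>0$, so $(\log P)''\geq0$ on $(0,\frac12]$. For a
pure state, the symmetry $P(T)=P(1-T)$ extends this to $(0,1)$. The
endpoints are included by continuity.

Suppose that $(\log P)''(T)=0$ for some $T\in(0,\frac12]$. Then $\rho_{2T}$
is coherent by proposition \ref{turan}, so $g_{\rho_{2T}}$ is identically
$1$. By (\ref{gT}) and analyticity, so is $g_\rho$. Hence
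$p_1(\rho)=p_2(\rho)=0$, and $\rho$ is coherent by the same proposition.
\end{proof}

The endpoint $T=0$ yields the form of the conjecture that concerns photon
statistics.

\begin{cor}
For every state $\rho$ of one mode with finite energy, the variance of $N$
in $\rho\otimes\rho$ is at least its mean.
\end{cor}
\begin{proof}
By (\ref{gT}) and (\ref{PPd}), $g_\rho g_\rho''\geq g_\rho'^2$ on $[0,1)$.
Letting $s\uparrow1$ gives $\langle N(N-1)\rangle\geq\langle N\rangle^2$ by
monotone convergence.
\end{proof}

\begin{rem}
When $\rho$ has finite fourth moments, the excess can be computed. Put
$b=a-\Tr\rho a$, which leaves (\ref{N}) unchanged, and expand
$(b\otimes\I-\I\otimes b)^2$. The terms with a lone factor $b$ or $b^*$ on
one copy have zero mean, so that
\begin{equation}
\langle N(N-1)\rangle-\langle N\rangle^2
=\tfrac12\Tr(\rho\,b^{*2}b^2)+\tfrac12\abs{\Tr(\rho\,b^2)}^2 .
\end{equation}
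\end{rem}

Another consequence concerns the quadrature coherence scale \cite{HDB}, a
witness of nonclassicality defined by
$\mathcal C^2(\rho)=\norm{[a,\rho]}_2^2/\Tr\rho^2$. For states of finite
energy it satisfies $\mathcal C^2(\rho_T)=1+TP'(T)/P(T)$, see \cite{LG}.

\begin{cor}
Let $\rho$ be a pure state of one mode, of finite energy and not coherent.
Then $\mathcal C^2(\rho_T)$ is strictly increasing on $[\frac12,1)$,
starting from the value $1$.
\end{cor}
\begin{proof}
The function $P'/P$ vanishes at $\frac12$ by symmetry, and is strictly
increasing by theorem \ref{main}.
\end{proof}

\subsection{Limits of validity}
\label{secsharp}

We return to point iii of section \ref{secquest}.

\begin{prop}
\label{sharp}
The constant in (\ref{PPd}) is optimal for every $d$. In particular,
log-convexity fails for $d\geq2$. For $d=1$, there is a mixed state for
which it fails near $T=1$.
\end{prop}
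\begin{proof}
Let $\rho$ be the uniform mixture of the $d$ one-photon states $z_i$. Then
$P(T)=(1-T)^2+T^2/d$, and $PP''/P'^2\to\frac{d+1}{2d}$ as $T\to0$.

For $d=1$, take $\rho=\frac34\proj1+\frac14\proj2$. The eigenvalues of
$\rho_T$ are
\begin{equation}
\frac{4-5T+T^2}4,\qquad\frac{5T-2T^2}4,\qquad\frac{T^2}4 .
\end{equation}
This gives $P(1)=P'(1)=\frac58$ and $P''(1)=\frac12$, so that
$PP''-P'^2=-\frac5{64}$ at $T=1$.
\end{proof}

\section{R\'enyi entropies of small order}
\label{secsmall}

For non-integer $\alpha$, $\Tr\rho_T^\alpha$ is not an expectation value in
finitely many copies. We proceed instead by spreading the mode over many
qubits and moving them across the cut two at a time. For the von Neumann
entropy, concavity in the number of qubits then follows from strong
subadditivity \cite{LR}, see \cite{Stockton}. For R\'enyi entropies this
tool is not available, and we replace it with an inequality that is
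specific to qubits. In all this section
\begin{equation}
0<\alpha\leq\tfrac12,\qquad p\doteq2\alpha\in(0,1],\qquad
q\doteq\frac p{2-p}\in(0,1].
\end{equation}

\subsection{A trace inequality for diagonal blocks}

For an operator $X$ on a finite-dimensional Hilbert space
$\HH_1\oplus\HH_2$, let $X_{11}$ and $X_{22}$ be its diagonal blocks.

\begin{lem}
\label{pencil}
Let $\Sigma$ be positive definite on $\HH_1\oplus\HH_2$, and set
$A_i\doteq(\Sigma^{p-1})_{ii}$ and $B_i\doteq\Sigma_{ii}$. Then
\begin{equation}
\label{pencilineq}
\sum_{i=1,2}\Tr\big(A_i^{-1/2}B_iA_i^{-1/2}\big)^q\leq\Tr\Sigma^p .
\end{equation}
\end{lem}
\begin{proof}
If $p=1$, or if one of the two spaces is zero, this is an equality. Assume
otherwise, so that $q<1$ and
\begin{equation}
x^q=c_q\int_0^\infty\log(1+tx)\,\frac{dt}{t^{q+1}},\qquad
c_q\doteq\frac{q\sin\pi q}\pi>0 .
\end{equation}
Put $X_t\doteq\Sigma^{p-1}+t\Sigma$. Since $\Sigma^p=(\Sigma^{2-p})^q$, the
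left side of (\ref{pencilineq}) minus the right side is
\begin{equation}
\label{diff}
c_q\int_0^\infty(I_t-I_0)\,\frac{dt}{t^{q+1}},\qquad
I_t\doteq\log\frac{\det(X_t)_{11}\,\det(X_t)_{22}}{\det X_t}.
\end{equation}
Jacobi's identity $\det X_{22}=\det X\,\det(X^{-1})_{11}$ gives
\begin{equation}
I_t=\log\det\big[(X_t)_{11}\,(X_t^{-1})_{11}\big].
\end{equation}

Let $A'\doteq(X_0^{-1})_{11}$. The geometric mean \cite{Bhatia2}
\begin{equation}
G\doteq A_1^{-1/2}\big(A_1^{1/2}A'^{-1}A_1^{1/2}\big)^{1/2}A_1^{-1/2}
\end{equation}
is positive definite on $\HH_1$ and satisfies $GA_1G=A'^{-1}$. The matrix
\begin{equation}
K_t\doteq G\,(X_t)_{11}\,G\;(X_t^{-1})_{11}
\end{equation}
is a product of two positive definite matrices, so its eigenvalues are
positive. Moreover $K_0=\I$. From $\log x\leq x-1$ we get
\begin{equation}
\label{tangent}
I_t-I_0=\log\det K_t\leq\Tr K_t-\Tr K_0 .
\end{equation}

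Extend $G$ by zero on $\HH_2$, so that $\Tr K_t=\Tr(GX_tGX_t^{-1})$. Work
in an orthonormal eigenbasis of $\Sigma$, with eigenvalues $s_k$, and put
$\ell_k\doteq s_k^{2-p}$. Then
\begin{equation}
\Tr K_t-\Tr K_0=\sum_{k,l}\abs{G_{kl}}^2\Big(\frac{s_k}{s_l}\Big)^{p-1}
\frac{t\,(\ell_k-\ell_l)}{1+t\ell_l}.
\end{equation}
One has
$\int_0^\infty t^{-q}(1+t\ell_l)^{-1}dt=\frac\pi{\sin\pi q}\,\ell_l^{q-1}$
and $\ell_l^{q-1}=s_l^{2p-2}$. By (\ref{tangent}), the quantity
(\ref{diff}) is therefore at most
\begin{equation}
q\sum_{k,l}\abs{G_{kl}}^2\,(s_ks_l)^{p-1}(\ell_k-\ell_l).
\end{equation}
Since $G$ is selfadjoint, the summand is antisymmetric in $k,l$ and the sum
vanishes.
\end{proof}

\subsection{Two symmetric qubits}

The splitting $\HH_1\oplus\HH_2$ comes from the fact that the symmetry of a
$2\times2$ block matrix is a single equation. The same observation, in the
form of the Koszul complex in two variables, underlies the concavity of
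Hilbert functions of level modules \cite{Soderberg}. The next proposition
is a version of that statement for singular values instead of ranks.

\begin{prop}
\label{koszul}
Let $\Psi$ be a pure state of four finite-dimensional systems $A,C,C',B$,
where $C$ and $C'$ are qubits. If $\Psi$ is invariant under the exchange of
$C$ and $C'$, then its marginals satisfy
\begin{equation}
\label{weak}
\Tr\rho_A^\alpha+\Tr\rho_B^\alpha\leq2\Tr\rho_{AC}^\alpha .
\end{equation}
\end{prop}
\begin{proof}
Write $\Psi=\sum(M_{xy})_{ab}\,\ket{a,x,y,b}$ with $x,y\in\{0,1\}$. The
hypothesis is $M_{01}=M_{10}$. The block matrix $M=(M_{xy})$ satisfies
$\rho_{AC}=MM^*$. Its reduced singular value decomposition reads
\begin{equation}
M_{xy}=U_xDW_y^*,\qquad\sum_xU_x^*U_x=\sum_yW_y^*W_y=\I,
\end{equation}
with $D$ positive definite on some space $\mathcal K$. Put
$h\doteq\Tr D^p=\Tr\rho_{AC}^\alpha$. On $\mathcal K\oplus\mathcal K$,
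define
\begin{equation}
\Sigma\doteq D\oplus D,\qquad R_1\doteq(U_0,\;U_1)\,\Sigma^{1/2},\qquad
R_2\doteq(W_1,\;-W_0)\,\Sigma^{1/2}.
\end{equation}
Then $R_1R_2^*=M_{01}-M_{10}=0$. Let $\HH_1$ be the range of $R_1^*$ and
$\HH_2$ its orthogonal complement. The operator $R_1$ vanishes on $\HH_2$
and $R_2$ vanishes on $\HH_1$, so we may view $R_i$ as defined on $\HH_i$.

With $A_i,B_i$ as in lemma \ref{pencil}, we have
\begin{align}
R_1B_1R_1^*&=\sum_xU_xD^2U_x^*=\sum_{x,y}M_{xy}M_{xy}^*=\rho_A,\\
R_2B_2R_2^*&=\sum_yW_yD^2W_y^*=\sum_{x,y}M_{xy}^*M_{xy}=\rho_B^{\,\mathrm t},\\
\Tr R_1A_1R_1^*&=\sum_x\Tr U_xD^pU_x^*=h,
\end{align}
and similarly $\Tr R_2A_2R_2^*=h$. Call $\tau_1,\tau_2$ the two terms on
the left of (\ref{pencilineq}), so that $\tau_1+\tau_2\leq\Tr\Sigma^p=2h$.

H\"older's inequality for Schatten quasi-norms holds for all positive
exponents, as a consequence of Horn's inequalities \cite{Bhatia1}. Since
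$\frac1p=\frac12+\frac1{2q}$, it gives
\begin{align}
\Tr(R_iB_iR_i^*)^\alpha=\norm{R_iB_i^{1/2}}_p^p
&\leq\norm{R_iA_i^{1/2}}_2^p\;\norm{A_i^{-1/2}B_i^{1/2}}_{2q}^p\nonumber\\
&=h^\alpha\tau_i^{1-\alpha}\leq\alpha h+(1-\alpha)\tau_i .
\end{align}
Summing over $i$, the left side of (\ref{weak}) is at most
$2\alpha h+2(1-\alpha)h=2h$.
\end{proof}

\begin{rem}
Some restriction on the dimension of $C$ is necessary. Let $C,C'$ have
dimension $n$, let $B$ be trivial, and let $A$ be maximally entangled with
the symmetric subspace of $CC'$. Then (\ref{weak}) reads
$\big(\frac{n(n+1)}2\big)^{1-\alpha}+1\leq2n^{1-\alpha}$, which is false
for large $n$.
\end{rem}

\begin{cor}
\label{qubits}
Let $\Psi$ be a pure permutation-symmetric state of $n$ qubits, and let
$h_k$ be the trace of the power $\alpha$ of its $k$-qubit marginal. Then
the sequence $h_0,\dots,h_n$ is concave and $h_k=h_{n-k}$. In particular it
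is maximal at $k=\lfloor n/2\rfloor$.
\end{cor}
\begin{proof}
Complementary marginals of a pure state have the same nonzero spectrum, so
$h_k=h_{n-k}$. Apply proposition \ref{koszul} with $A$ the first $k-1$
qubits, $C,C'$ the next two, and $B$ the rest. This gives
$h_{k-1}+h_{k+1}\leq2h_k$.
\end{proof}

\subsection{From qubits to beam splitters}

For a vector $\psi=\sum_m\psi_m\ket m$ of one mode, the coefficients of
$V_T\psi$ in the Fock basis form the matrix
\begin{equation}
\label{MT}
M_T(\psi)_{jl}\doteq\psi_{j+l}\sqrt{\tbinom{j+l}j\,T^j(1-T)^l}.
\end{equation}
For $\rho=\proj\psi$ one thus has $\Tr\rho_T^\alpha=\norm{M_T(\psi)}_p^p$.

\begin{thm}
\label{small}
For every pure state of one mode and $0<\alpha\leq\frac12$, the function
$T\mapsto\Tr\rho_T^\alpha\in[1,\infty]$ is concave on $[0,1]$ and symmetric
about $\frac12$. The same is then true of $S_\alpha(\rho_T)$.
\end{thm}
\begin{proof}
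The symmetry follows from $M_{1-T}(\psi)=M_T(\psi)^{\mathrm t}$. The
concavity of $\norm{M_T(\psi)}_p^p$ does not depend on the normalization of
$\psi$, and it is preserved by pointwise limits. We prove it in three
steps.

First let $\psi$ be a polynomial. For $n$ larger than its degree, put
$\Psi_n\doteq\sum_m\psi_m\ket{n;m}$, where $\ket{n;m}$ is the normalized
symmetric state of $n$ qubits with $m$ excitations. Across the cut
$k\,|\,n-k$, the coefficient of $\ket{k;j}\otimes\ket{n-k;l}$ in $\Psi_n$ is
\begin{equation}
\psi_{j+l}\sqrt{\tbinom kj\tbinom{n-k}l\Big/\tbinom n{j+l}} .
\end{equation}
These matrices have a fixed finite size, and they converge to (\ref{MT})
when $k=\lfloor nT\rfloor$ and $n\to\infty$. The claim follows from
corollary \ref{qubits}.

Next, let $\psi$ be arbitrary and put
$\psi^{(r)}\doteq\sum_mr^m\psi_m\ket m$ for $0<r<1$. The matrix
$M_T(\ket m)$ has rank at most $m+1$ and Hilbert--Schmidt norm $1$, so
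$\norm{M_T(\ket m)}_p^p\leq m+1$. Recall that
$\norm{X+Y}_p^p\leq\norm X_p^p+\norm Y_p^p$ for $p\leq1$ \cite{McCarthy}.
Since $\sum_m r^{mp}(m+1)<\infty$, the quantity
$\norm{M_T(\psi^{(r)})}_p^p$ is the limit of its values on the polynomial
truncations of $\psi^{(r)}$. It is therefore concave.

Finally, $M_T(\psi^{(r)})=\Delta_rM_T(\psi)\Delta_r$ with
$\Delta_r=\operatorname{diag}(r^j)$. Each singular value of this matrix is
nondecreasing in $r$. As $r\uparrow1$ it tends to the corresponding
singular value of $M_T(\psi)$, because the matrices converge in
Hilbert--Schmidt norm. Monotone convergence gives the result for $\psi$.
The last assertion holds because the logarithm is concave and increasing.
\end{proof}

For a mixed input, the entanglement of the output is measured by the convex
roof
\begin{equation}
E_\alpha(T)\doteq\inf\sum_i\lambda_i\,S_\alpha\big(\Tr_y\proj{\Psi_i}\big),
\end{equation}
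where the infimum runs over the countable decompositions
$V_T\rho V_T^*=\sum_i\lambda_i\proj{\Psi_i}$ into pure states.

\begin{cor}
\label{roof}
For every state of one mode and every $\alpha\in(0,\frac12]\cup\{2\}$, the
function $E_\alpha$ is concave on $[0,1]$ and maximal at $T=\frac12$.
\end{cor}
\begin{proof}
Since $V_T$ is an isometry, the decompositions of $V_T\rho V_T^*$ are the
images of those of $\rho$, and the latter do not depend on $T$. By theorems
\ref{main} and \ref{small}, $E_\alpha$ is thus an infimum of concave
functions that are symmetric about $\frac12$.
\end{proof}

\section{Conclusion}

For classical light, the log-convexity of the purity is the positivity of
the variance of the squared distance between two copies. For a general
state this distance is quantized, and the variance is replaced by the
inequality (\ref{p012}) between its three lowest levels. That inequality is
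local in phase space. Its constant equals the classical one for a single
mode, and is strictly smaller for several modes. It proves the conjecture
of \cite{HLG} for all pure states of one mode, and for all mixed states
once half of the light is lost. The example of proposition \ref{sharp}
shows that it does not extend to all mixed states on the whole interval.

Two questions remain. The first is the largest $T_*$ such that $P$ is
log-convex on $[0,T_*]$ for every state of one mode. Our results give
$\frac12\leq T_*<1$.

The second is the exact set of orders for which $S_\alpha(\rho_T)$ is
concave for all pure inputs. It contains $(0,\frac12]$ and $2$ by the
present work, and $1$ by \cite{LG}. We have not treated the intermediate
orders: for $\alpha>\frac12$ the exponent $q$ exceeds $1$, and the proof of
lemma \ref{pencil} does not apply. Large orders are excluded, in line with
the counterexamples of \cite{LG}. Indeed, for the input $\ket2$ and
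$T=\frac12+\delta$,
\begin{equation}
\Tr\rho_T^\alpha=2\cdot4^{-\alpha}+2^{-\alpha}
+4^{1-\alpha}\alpha\,(4\alpha-2-2^\alpha)\,\delta^2+O(\delta^4),
\end{equation}
so that for $\alpha\geq4$ the balanced splitter is a local minimum of the
entanglement.

\begin{thebibliography}{99}

\bibitem{ACR}
J.~K. Asb\'oth, J.~Calsamiglia, and H.~Ritsch.
\newblock Computable measure of nonclassicality for light.
\newblock {\em Phys. Rev. Lett.}, 94:173602, 2005.

\bibitem{Bargmann}
V.~Bargmann.
\newblock On a Hilbert space of analytic functions and an associated
integral transform, part I.
\newblock {\em Comm. Pure Appl. Math.}, 14:187--214, 1961.

\bibitem{Bhatia1}
R.~Bhatia.
\newblock {\em Matrix Analysis}.
\newblock Springer, 1997.

\bibitem{Bhatia2}
R.~Bhatia.
\newblock {\em Positive Definite Matrices}.
\newblock Princeton University Press, 2007.

\bibitem{HDB}
A.~Hertz and S.~De~Bi\`evre.
\newblock Quadrature coherence scale driven fast decoherence of bosonic
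quantum field states.
\newblock {\em Phys. Rev. Lett.}, 124:090402, 2020.

\bibitem{HLG}
A.~Hertz, N.~Lupu-Gladstein, K.~Heshami, and A.~Z. Goldberg.
\newblock Equalities and inequalities from entanglement, loss, and beam
splitters.
\newblock arXiv:2501.02047, 2025.

\bibitem{LR}
E.~H. Lieb and M.~B. Ruskai.
\newblock Proof of the strong subadditivity of quantum-mechanical entropy.
\newblock {\em J. Math. Phys.}, 14:1938--1941, 1973.

\bibitem{LG}
N.~Lupu-Gladstein, A.~Hertz, K.~Heshami, and A.~Z. Goldberg.
\newblock Entanglement, loss, and quantumness: when balanced beam splitters
are best.
\newblock arXiv:2411.03423, 2024.

\bibitem{McCarthy}
C.~A. McCarthy.
\newblock $c_p$.
\newblock {\em Israel J. Math.}, 5:249--271, 1967.

\bibitem{Soderberg}
J.~S\"oderberg.
\newblock Artinian level modules of embedding dimension two.
\newblock {\em J. Pure Appl. Algebra}, 207:417--432, 2006.

\bibitem{Stockton}
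J.~K. Stockton, J.~M. Geremia, A.~C. Doherty, and H.~Mabuchi.
\newblock Characterizing the entanglement of symmetric many-particle
spin-$\frac12$ systems.
\newblock {\em Phys. Rev. A}, 67:022112, 2003.

\end{thebibliography}
\end{document}
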